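\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\nt}{\nabla_{\!\tan}}

\begin{document}
\title[Shearlets, Tame Functions, and Shocks]{Optimally Sparse Shearlet Approximation of Tame Functions and Shock Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shearlets and curvelets were designed for edges in images and for shock fronts. Their approximation
theory, however, concerns cartoon-like functions, which consist of finitely many pieces that are
smooth up to the boundary. In general, neither the image of a smooth body nor a shock solution of a
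nonlinear equation has this form.

We prove that shearlet thresholding approximates every bounded, compactly supported function on
$\R^d$, $d\ge2$, that is definable in an o-minimal structure at the benchmark rate $N^{-1/(d-1)}$.
This includes all semialgebraic and subanalytic functions of this kind. There is no logarithmic
factor, no condition on the type of the singularities, and the constant is uniform in definable
families. We deduce that gradients of viscosity solutions of convex Hamilton--Jacobi equations, and
hence potential solutions of the multidimensional Burgers equation, are approximated at this rate for
all times, with no loss for analytic data and an arbitrarily small loss in the exponent for $C^\infty$
data. The same holds for images of smooth three-dimensional scenes.
\end{abstract}

\maketitle

\section{Introduction}

Two examples are customarily given to motivate directional representation systems: edges in images,
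and shock fronts in solutions of transport dominated equations (see, e.g., \cite{KLL12b,KL14}). The
theorems, in contrast, are proved for a model class. In this paper we ask whether the rate predicted
by the model is attained for the motivating examples themselves.

\subsection{Sparse Approximation of Cartoon-Like Functions}

Let $(\psi_\lambda)_{\lambda\in\Lambda}$ be a frame for $L^2(\R^d)$ and
$(\tilde\psi_\lambda)_{\lambda\in\Lambda}$ any dual frame. If $\Lambda_N$ indexes the $N$ largest
coefficients of $f$, we write
\[
f_N=\sum_{\lambda\in\Lambda_N}\ip{f}{\psi_\lambda}\tilde\psi_\lambda,\qquad
e_N(f)=\Bigl(\sum_{\lambda\notin\Lambda_N}|\ip{f}{\psi_\lambda}|^2\Bigr)^{1/2}.
\]
The upper frame bounds of the two frames give
\begin{equation}\label{eq:tail}
\|f-f_N\|_2\lesssim e_N(f)\lesssim e_N(g)+\|f-g\|_2\qquad\text{for all } f,g\in L^2(\R^d).
\end{equation}

A \emph{cartoon-like function} has the form $f_0+f_1\chi_B$, where $f_0$, $f_1$, and $\partial B$ are
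$C^2$. Donoho's benchmark rate for this class is $N^{-1/(d-1)}$ (see \cite{Don01,KLL12}), whereas
wavelets only reach its square root. For $d=2$, the rate $N^{-1}(\log N)^{3/2}$ was proved for
curvelets by Cand\`es and Donoho \cite{CD04} and for shearlets in \cite{GL07,KL11}. Kutyniok and Lim
\cite{KL14} constructed compactly supported \emph{dualizable} shearlet frames, which have an explicit
dual, and obtained $N^{-1+\varepsilon}$ for them, with $\varepsilon$ depending on the generators. For
$d=3$, the rate $N^{-1/2}\log N$ is proved in \cite{GL12,KLL12}. Piecewise $C^2$ boundaries are
admitted in \cite{KLL12}, and Sampo \cite{Sam12} removed the logarithm for planar curvelets under
$C^3$ assumptions.

\subsection{Problems with the Cartoon Model}

All these results assume finitely many pieces which are smooth up to their boundaries. Both motivating
examples violate this assumption.

The image of a shaded ball contains the term $(1-|x|^2)_+^{1/2}$, whose gradient is unbounded along
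the whole contour. Contours of more complicated bodies have cusps and further degenerate points.
Similarly, a solution of Burgers' equation has an unbounded gradient wherever a shock is born from
smooth data, typically with a cube-root singularity. In several space dimensions such singularities
persist at the rims of the shock surfaces. Moreover, $C^\infty$ data can produce infinitely many
shocks, even on the line \cite{Sch73}.

In one space dimension, DeVore and Lucier \cite{DL90} showed that solutions of convex conservation laws
nevertheless retain high-order Besov regularity, and with it fast nonlinear approximation. They also
showed that this fails in several dimensions \cite{DL96}. To our knowledge, it has not been proved that
a directional system improves on wavelets for general smooth data past shock formation.

\subsection{Our Contribution}

We replace smoothness up to the boundary by \emph{tameness}, that is, definability in an o-minimal
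structure. This admits, for instance, every singularity of a bounded semialgebraic function. For a
class of frames which contains band-limited, compactly supported, and dualizable shearlets as well as
curvelets, we prove the following in every dimension $d\ge 2$.
\begin{itemize}
\item Every tame function satisfies $\|f-f_N\|_2\lesssim N^{-1/(d-1)}$, uniformly in tame families
(Theorem~\ref{thm:main}). For band-limited Parseval frames, this exponent is sharp for each single
function with a jump (Proposition~\ref{prop:sharp}).
\item Gradients of viscosity solutions of convex Hamilton--Jacobi equations have this rate for analytic
data, and the rate $N^{-1/(d-1)+\varepsilon}$ for $C^\infty$ data. This holds at all times and without
a genericity assumption (Theorem~\ref{thm:HJ}).
\item The same holds for images of smooth scenes with arbitrary occlusions (Theorem~\ref{thm:scene}).
\end{itemize}

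The proof never classifies singularities. Its qualitative background is the principle that the
singularities of a constructible object lie on a Lagrangian subset of phase space \cite{KS90,AD15}. We
prove a quantitative form of this principle, a symplectic counterpart of Yomdin's quantitative Sard
theorem \cite{YC04}, and combine it with the Yomdin--Gromov parametrization theorem. The passage from
semialgebraic to smooth data by Taylor approximation is also a method of Yomdin \cite{YC04}. A different
use of o-minimality for oscillatory integrals appears in \cite{BGZZ}.

Three limitations should be stated. The word ``optimal'' refers to the cartoon benchmark and to
Proposition~\ref{prop:sharp}; adaptive schemes with curved elements can be faster on tame functions. A
$C^2$ curve need not be tame, so we make no claim on the logarithm for the full cartoon class. Finally,
we do not treat multidimensional conservation laws without a variational solution formula.

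\subsection{Outline}

Section~\ref{sec:def} introduces the systems and the functions, and Section~\ref{sec:results} states
the results. The core of the proof of Theorem~\ref{thm:main} is given in Section~\ref{sec:core}, and
its consequences are derived in Section~\ref{sec:appl}. The proofs of the lemmata are collected in
Section~\ref{sec:lemmata}.

\section{Shearlet-Type Systems and Tame Functions}\label{sec:def}

Throughout, $d\ge2$, $x=(x_1,x')\in\R\times\R^{d-1}$, and
\[
M:=2d+2,\qquad p_d:=\frac{2(d-1)}{d+1},\qquad\text{so that}\quad \frac1{p_d}-\frac12=\frac1{d-1}.
\]
The Lebesgue measure of a set $E$ is denoted by $|E|$.

\subsection{Definition}

Parabolic scaling and shearing are combined in the maps
\[
T_{h,s}x:=\bigl(h^{-2}(x_1+s\cdot x'),\,h^{-1}x'\bigr),\qquad 0<h\le1,\ s\in\R^{d-1},
\]
which have determinant $h^{-(d+1)}$. As for parabolic molecules \cite{GK14}, we let the generator vary
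with the index.

\begin{definition}\label{def:system}
Let $C_0\ge1$. For $j\ge0$ and $h=2^{-j/2}$, let $\mathbb S_j\subset[-C_0,C_0]^{d-1}$ be
$h/C_0$-separated, and for $s\in\mathbb S_j$ let $\Gamma_{j,s}\subset\R^d$ be $1/C_0$-separated. A
\emph{basic system} is a family
\[
\psi_\lambda=h^{-(d+1)/2}q_\lambda(T_{h,s}\cdot-b),\qquad
\lambda=(j,s,b),\quad j\ge0,\ s\in\mathbb S_j,\ b\in\Gamma_{j,s},
\]
such that $|q_\lambda(z)|\le C_0(1+|z|)^{-M}$ for $j=0$, and for $j\ge1$
\[
q_\lambda=\partial_1^M\theta_\lambda\quad\text{with}\quad \theta_\lambda\in C^M(\R^d),\quad
|\partial^\gamma\theta_\lambda(z)|\le C_0(1+|z|)^{-M}\ \text{ for } |\gamma|\le M.
\]
A \emph{shearlet-type system} is a finite or countable union of families
$\omega_\nu\,\Psi_\nu\circ R_\nu$, where the $\Psi_\nu$ are basic systems with a common constant $C_0$,
the $R_\nu$ are orthogonal matrices, and the weights $\omega_\nu>0$ satisfy
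$\sum_\nu\omega_\nu^{1/2}<\infty$. If it is a frame for $L^2(\R^d)$, we call it a
\emph{shearlet-type frame}.
\end{definition}

\subsection{Comparison with Known Constructions}

A cone-adapted shearlet system is of this type if its generators are in $C_c^M$ and the directional
ones have $M$ vanishing moments along each line parallel to the axis of their cone. Indeed, one takes
an $M$-fold antiderivative for $\theta_\lambda$. Such frames are constructed in \cite{KKL12,KLL12}. The
condition for $j\ge1$ also holds if the $\hat q_\lambda$ are uniformly smooth and supported in a fixed
compact subset of $\{\xi_1\ne0\}$. This covers curvelets \cite{CD04} and smooth Parseval frames of
shearlets \cite{GL13}.

The weights serve to include the dualizable shearlets of \cite{KL14}, provided that their parameter
$\alpha$ exceeds an absolute constant. In the notation of that paper, the generator of
$G_s*\psi_{j,s,m,p}$ has Fourier transform $\mu\,\hat\psi^p$ with $\mu(\xi)=\hat G_s(S_s^TA_j\xi)$.
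Since $g$ has compact support, the decay of $\hat g$ passes to all its derivatives. Summation over the
dyadic terms of $\hat G_s$ then gives
\[
|\partial^\gamma\mu(\xi)|\lesssim(|\xi_1|+|\xi_1|^{-1})^{M+6}(1+|\xi_2|)^{-M-6},\qquad|\gamma|\le M .
\]
The factor $\hat\psi_1(\xi_1)$ of $\hat\psi^p$ absorbs these powers of $|\xi_1|$ and the division by
$\xi_1^M$. The other factor of $\hat\psi^p$ is $O(2^{-3p}(1+|\xi_2|)^3)$, together with its derivatives.
The sampling set $D_p\Z^2$ consists of at most $2^p$ translates of $\Z^2$. Hence level $p$ contributes
$O(2^p)$ basic systems of weight $2^{-3p}$. The elements $G_s*\varphi_{j_0,s,m,p}$ are treated alike,
since for them $\mu$ itself vanishes to high order at $\xi_1=0$ when $j_0\ge1$.

\subsection{Tame Functions}

An \emph{o-minimal structure} is a collection of subsets of the spaces $\R^n$, called \emph{definable},
which contains the semialgebraic sets, is closed under Boolean operations, products, and projections,
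and whose subsets of $\R$ are finite unions of points and intervals. A map is definable if its graph
is. A family of sets or maps is definable if it is jointly definable in the variables and in finitely
many real parameters. Any set described by a first-order formula in definable objects is definable.

Examples are the semialgebraic sets, the structure $\R_{\rm an}$ generated by the restrictions of
analytic functions to compact cubes, and its extension by the exponential function. We fix one such
structure and use the following standard facts (see \cite{vdD98,DM96}, and \cite{YC04} for (O3)).
\begin{itemize}
\item[(O1)] In a definable family, the number of connected components is bounded.
\item[(O2)] A definable set is a finite union of $C^1$ manifolds. A definable surjection has a definable
section, also in families. Definable bijections preserve dimension.
\item[(O3)] In a definable family of uniformly bounded sets of dimension at most $\ell$, the Hausdorff
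measure $\mathcal H^\ell$ is bounded.
\end{itemize}

We also need the parametrization theorem of Yomdin and Gromov \cite{Yom87,Gro87}, extended to o-minimal
structures in \cite{PW06}. We use the version with disjoint charts from \cite{KPV19} (see also
\cite{NZ23}), applied to the closure of the interior of a set.

\begin{theorem}[\cite{KPV19}]\label{thm:YG}
Let $(D_a)$ be a definable family of uniformly bounded subsets of $\R^n$, and let $r\in\N$. There is a
constant $C$ such that, for each $a$, there are at most $C$ maps $\varphi:[0,1]^n\to\R^n$ with
$\|\varphi\|_{C^r}\le C$, depending definably on $a$, whose restrictions to $(0,1)^n$ are
diffeomorphisms onto pairwise disjoint open sets with union $D_a$ up to a null set.
\end{theorem}

\begin{definition}\label{def:tame}
A \emph{tame family} is a family of functions
\[
f_a(x)=\int_{\R^m}F_a(x,z)\,dz,\qquad x\in\R^d,
\]
where $(F_a)$ is a definable family of uniformly bounded real functions supported in a common bounded
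subset of $\R^{d+m}$. We allow $m=0$, meaning $f_a=F_a$. The members of a tame family are called
\emph{tame functions}.
\end{definition}

For example, the indicator functions of the sets $\{x\in[0,1]^d:P(x)>0\}$, where $P$ runs through all
polynomials of a given degree, form one tame family. The integral makes X-ray projections of piecewise
analytic bodies tame as well.

\section{Sparse Approximation Properties}\label{sec:results}

We can now state the main result.

\begin{theorem}\label{thm:main}
For each shearlet-type system $(\psi_\lambda)$ and each tame family there is a constant $C$ such that
all members $f$ of the family satisfy
\begin{equation}\label{eq:weak}
\#\{\lambda:|\ip f{\psi_\lambda}|>\tau\}\le C\,\tau^{-p_d}\qquad\text{for all }\tau>0.
\end{equation}
If $(\psi_\lambda)$ is a frame, then, uniformly in the family,
\[
\|f-f_N\|_2\lesssim N^{-1/(d-1)}\qquad\text{for all }N\ge1 .
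\]
\end{theorem}

A function with a jump across a piece of hypersurface does not belong to $H^{1/2}(\R^d)$. The next
result therefore shows that the exponent is sharp for each such function.

\begin{proposition}\label{prop:sharp}
Let $(\psi_\lambda)=(\tilde\psi_\lambda)$ be a shearlet-type Parseval frame such that
$\hat\psi_\lambda$ is supported in $\{|\xi|\le C2^j\}$. If $f\in L^2\cap L^\infty$ satisfies
$\|f-f_N\|_2\lesssim N^{-r}$ for some $r>1/(d-1)$, then $f\in H^{1/2}(\R^d)$.
\end{proposition}

\begin{proof}
We have $|\ip f{\psi_\lambda}|\le\|f\|_\infty\|\psi_\lambda\|_1\lesssim2^{-j(d+1)/4}$. Only terms with
$j>J$ contribute to $\hat f_N$ on $\{|\xi|>C2^J\}$. Hence
\[
\|\hat f\|_{L^2(|\xi|>C2^J)}\lesssim N^{-r}+N^{1/2}2^{-J(d+1)/4}.
\]
For $N\sim2^{\kappa J}$ with $\frac1{2r}<\kappa<\frac{d-1}2$, the right-hand side is $O(2^{-\sigma J})$
for some $\sigma>\frac12$.
\end{proof}

We turn to shock solutions. Let $H(x,p)$ be a $C^\infty$ function on $\R^n\times\R^n$ with positive
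definite Hessian in $p$. Assume that $H$ is bounded on each set $\R^n\times\{|p|\le R\}$, and that
$H(x,p)/|p|\to\infty$ as $|p|\to\infty$, uniformly in $x$. Let $\mathcal L$ be the Legendre transform of
$H$ in $p$. For Lipschitz $V_0$, the viscosity solution of
\[
\partial_tV+H(x,\nabla_xV)=0,\qquad V(0,\cdot)=V_0,
\]
is given by the Lax--Oleinik formula
\begin{equation}\label{eq:LO}
V(t,x)=\min\Bigl\{V_0(\gamma(0))+\int_0^t\mathcal L(\gamma,\dot\gamma)\,d\sigma\ :\ \gamma(t)=x\Bigr\}.
\end{equation}
For $H=|p|^2/2$, the field $u=\nabla_xV$ is the vanishing viscosity solution of the multidimensional
Burgers equation $\partial_tu+(u\cdot\nabla)u=0$. For $n=1$, it is the entropy solution of
$\partial_tu+\partial_x(H(x,u))=0$.

\begin{theorem}\label{thm:HJ}
Let $V_0\in C^{k+1}(\R^n)$, $k\ge2$, have bounded gradient. Let $\Omega$ be a closed cube, either in
$\R^n$ with $t>0$ fixed and $d=n\ge2$, or in $(0,\infty)\times\R^n$ with $d=n+1$. Let
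$f=\chi_\Omega\,\partial_iV$, where $\partial_i$ is the derivative in one of the $d$ variables. Then,
for every shearlet-type frame, the following hold.
\begin{itemize}
\item[(i)] If $H$ and $V_0$ are real analytic, then $\|f-f_N\|_2\lesssim N^{-1/(d-1)}$.
\item[(ii)] In general, $\|f-f_N\|_2\lesssim N^{-1/(d-1)+c/k}$, where $c$ depends only on $d$. For
$V_0\in C^\infty$, the rate is thus $N^{-1/(d-1)+\varepsilon}$ for every $\varepsilon>0$.
\end{itemize}
\end{theorem}

Notice that the frame does not depend on $k$ or $\varepsilon$. In the plane, generators with six
derivatives and six vanishing moments suffice.

Finally, we consider images. Let $B\subset\R^2\times(0,1)$ be a compact, not necessarily connected, body
with $C^\infty$ boundary, and let $I\in C^\infty(\R^3)$ describe the brightness of $\partial B$ and of
the background $\R^2\times\{1\}$. The \emph{image} of this scene in a square $\Omega\subset\R^2$ is
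\begin{equation}\label{eq:image}
f(x)=\chi_\Omega(x)\,I(x,\zeta(x)),\qquad \zeta(x)=\min\bigl(\{z:(x,z)\in B\}\cup\{1\}\bigr).
\end{equation}

\begin{theorem}\label{thm:scene}
For every shearlet-type frame for $L^2(\R^2)$ and every $\varepsilon>0$, the image \eqref{eq:image}
satisfies $\|f-f_N\|_2\lesssim N^{-1+\varepsilon}$. If $\partial B$ and $I$ are real analytic, then
$\|f-f_N\|_2\lesssim N^{-1}$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:core}

We begin with two reductions. First, it suffices to treat a basic system, with a constant depending only
on $C_0$ and the tame family. Indeed, the orthogonal matrix can be added to the parameters of the family,
and $\sum_\nu\omega_\nu^{p_d}<\infty$. Second, by passing to the regions under the graphs of the positive
and negative parts of $F_a$, we may assume that
\begin{equation}\label{eq:fibre}
f(x)=\bigl|\{z\in\R^{n-d}:(x,z)\in D\}\bigr|,
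\end{equation}
where $D$ runs through a definable family of uniformly bounded subsets of $\R^n$. All constants in the
proof depend only on this family and on $C_0$.

Fix $j\ge1$ and $h=2^{-j/2}$. Let $\cT$ be the set of all $\theta\in C^M(\R^d)$ which are supported in
$[-1,1]^d$ and satisfy $\|\theta\|_{C^M}\le1$. For $s\in\mathbb S_j$ and $m=(m_1,m')\in\Z^d$, we define
the \emph{amplitude}
\[
A(s,m):=h^{-(d+1)}\sup_{\theta\in\cT}\Bigl|\int_{\R^d} f(x)\,(\partial_1^M\theta)(T_{h,s}x-m)\,dx\Bigr|.
\]
Since $f$ is bounded, $A(s,m)\lesssim1$. About $h^{-2d}$ amplitudes can be nonzero, and a jump across a
smooth hypersurface makes about $h^{-(d-1)}$ of them large. We show in two steps that no tame function
does worse. The first step restricts the shear and the position along the shearlet. It is here that
the Lagrangian structure enters.

\begin{lemma}\label{lem:along}
For each $K\ge1$ there is a set of $O(K^{d-1}h^{-(d-1)})$ pairs $(s,m')\in\mathbb S_j\times\Z^{d-1}$ such
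that $A(s,(m_1,m'))\lesssim K^{1-M}$ for all other pairs and all $m_1\in\Z$.
\end{lemma}

The second step restricts the position across the shearlet.

\begin{lemma}\label{lem:across}
For each $K\ge1$ and each pair $(s,m')$, we have $A(s,(m_1,m'))\lesssim K^{1-M}$ for all but $O(K)$
integers $m_1$.
\end{lemma}

These lemmata are proved in Subsections~\ref{sub:along} and~\ref{sub:across}. In both, $K$ is
independent of $h$, which is the reason why no logarithm appears.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the two lemmata, for each $K\ge1$ at most $O(K^dh^{-(d-1)})$ amplitudes exceed $CK^{1-M}$. Taking
$K=2^i$ and recalling that $M=2d+2$, we obtain
\begin{equation}\label{eq:half}
\sum_{s\in\mathbb S_j}\sum_{m\in\Z^d}A(s,m)^{1/2}
\lesssim h^{-(d-1)}\sum_{i\ge0}2^{id}\,2^{i(1-M)/2}\lesssim h^{-(d-1)}.
\end{equation}
Now let $\lambda=(j,s,b)$. We split $\theta_\lambda(\cdot-b)$ by a smooth partition of unity consisting
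of the integer translates of a function supported in $[-1,1]^d$. The piece at $m$ is
$O((1+|m-b|)^{-M})$ times a translate of an element of $\cT$. Hence
\[
|\ip f{\psi_\lambda}|\lesssim h^{(d+1)/2}\sum_{m\in\Z^d}(1+|m-b|)^{-M}A(s,m).
\]
The square root is subadditive, $\Gamma_{j,s}$ is separated, and $M/2>d$. Therefore \eqref{eq:half}
yields
\begin{equation}\label{eq:scale}
\sup_{s,b}|\ip f{\psi_{j,s,b}}|\lesssim h^{\frac{d+1}2},\qquad
\sum_{s,b}|\ip f{\psi_{j,s,b}}|^{1/2}\lesssim h^{\frac{d+1}4-(d-1)}.
\end{equation}
Both bounds also hold for $j=0$, where $|\ip f{\psi_{0,s,b}}|\lesssim(1+|b|)^{-M}$.

By the first bound, only scales with $h\gtrsim\tau^{2/(d+1)}$ contribute to \eqref{eq:weak}. By the
second, such a scale contributes $O(\tau^{-1/2}h^{\frac{d+1}4-(d-1)})$ indices. The exponent of $h$ is
negative for $d\ge2$. The sum over the scales is thus geometric and bounded by a multiple of
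\[
\tau^{-1/2}\bigl(\tau^{\frac2{d+1}}\bigr)^{\frac{d+1}4-(d-1)}=\tau^{-p_d}.
\]
This proves \eqref{eq:weak}. Consequently, the $N$th largest coefficient is $O(N^{-1/p_d})$, so that
$e_N(f)\lesssim N^{-1/(d-1)}$. An application of \eqref{eq:tail} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:HJ} and \ref{thm:scene}}\label{sec:appl}

Smooth functions need not be definable. We therefore approximate $f$ by functions built from many
semialgebraic pieces, and use the uniformity in Theorem~\ref{thm:main} through the following lemma. Its
proof is given in Subsection~\ref{sub:select}.

\begin{lemma}\label{lem:select}
Fix a shearlet-type frame, and let $(G_a,v_a)$ be a definable family of pairs of real functions on a cube
$\Omega\subset\R^d$, with the $v_a$ uniformly bounded. Given $L$ members $(G_1,v_1),\dots,(G_L,v_L)$,
define their \emph{selection} by $g(x)=\chi_\Omega(x)v_{i(x)}(x)$, where $i(x)$ is the first index
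minimizing $G_i(x)$. Then
\[
e_N(g)\le C\,L^{c}\,N^{-1/(d-1)},
\]
where $C$ depends only on the frame and the family, and $c$ depends only on $d$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:HJ}]
We first write $V$ as a minimum over finitely many variables. Let $(X,\Xi)(t,y)$ be the solution of
Hamilton's equations with initial value $(y,\nabla V_0(y))$. It exists for all $t$, since conservation of
$H$ bounds $\Xi$, and convexity of $H$ then bounds $\dot X$. Put
\[
W(t,y)=V_0(y)+\int_0^t\mathcal L(X,\dot X)\,d\sigma .
\]
The functions $X,\Xi,W$ are $C^k$, and they are analytic in case (i). It is classical that the minimum in
\eqref{eq:LO} is attained and that each minimizer is one of the curves $X(\cdot,y)$ (see
\cite[Chapter~6]{CS04}). Our assumptions give $\mathcal L(x,0)\le C$ and
$\mathcal L(x,v)\ge(\|\nabla V_0\|_\infty+1)|v|-C$. Comparison with the constant curve thus shows that a
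minimizer satisfies $|x-y|\le2Ct$. Hence, for $(t,x)$ in a compact neighborhood of $\Omega$, only points
$y$ in a fixed closed cube $Y$ occur.

For any $y\in Y$, put $z=x-X(t,y)$ and insert the curve $X(\sigma,y)+\sigma z/t$ into \eqref{eq:LO}. By the
Euler--Lagrange equation, the gradient of its action with respect to $z$ equals $\Xi(t,y)$ at $z=0$. The
second derivatives in $z$ are bounded by compactness. For large $C$ we therefore have
\[
V(t,x)\le F(t,x,y):=W(t,y)+\Xi(t,y)\cdot(x-X(t,y))+C|x-X(t,y)|^2,
\]
with equality if $y$ is the initial point of a minimizer. From now on, let $x$ denote all $d$ variables
of $\Omega$. We have shown that
\begin{equation}\label{eq:envelope}
V(x)=\min_{y\in Y}F(x,y)\qquad\text{in a neighborhood of }\Omega .
\end{equation}
In case (i), $F$ is analytic. Then $V$ is definable in $\R_{\rm an}$ on $\Omega$, and so is $f$ if we set
it to zero where the derivative does not exist. As $f$ is bounded, Theorem~\ref{thm:main} gives (i).

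To prove (ii), let $\ell\in\N$ be large and $\delta=\ell^{-k/2}$. Divide $\Omega\times Y$ into
$\ell^{d+n}$ congruent closed boxes $\Omega'\times Y'$, and let $\tilde F$ be the Taylor polynomial of $F$
of degree $k-1$ at the center of such a box. On this box, $|F-\tilde F|\lesssim\delta^2$ and
$|\partial_iF-\partial_i\tilde F|\lesssim\ell^{1-k}\le\delta$. For $x\in\Omega'$, let
$G(x)=\min_{Y'}\tilde F(x,\cdot)$, and let $v(x)$ be the least value of $\partial_i\tilde F(x,y)$ among the
minimizers $y$. Outside $\Omega'$, let $G$ be a large constant and $v=0$. These pairs lie in one
semialgebraic family, independent of $\ell$, whose parameters are the box and the bounded coefficients of
$\tilde F$. Let $g$ be their selection. For each $x\in\Omega$ there is then some $y\in Y$ with
\begin{equation}\label{eq:almost}
F(x,y)\le V(x)+C\delta^2
\end{equation}
and $g(x)=\partial_iF(x,y)+O(\delta)$.

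Let $\mathbf e_i$ be the $i$th unit vector. By \eqref{eq:envelope} and Taylor's formula, each $y$
satisfying \eqref{eq:almost} obeys
$V(x\pm\delta\mathbf e_i)\le V(x)\pm\delta\,\partial_iF(x,y)+C\delta^2$. In terms of
$\Delta(x)=(V(x+\delta\mathbf e_i)-V(x))/\delta$, this means
\[
\Delta(x)-C\delta\le\partial_iF(x,y)\le\Delta(x-\delta\mathbf e_i)+C\delta .
\]
This applies in particular to an exact minimizer $y$, for which $\partial_iF(x,y)=\partial_iV(x)$
whenever $V$ is differentiable at $x$. Hence
\[
|f(x)-g(x)|\le\Delta(x-\delta\mathbf e_i)-\Delta(x)+C\delta\qquad\text{for a.e. }x\in\Omega .
\]
By \eqref{eq:envelope}, $V$ is Lipschitz near $\Omega$, so $\Delta$ is bounded and the integral of the
right-hand side over $\Omega$ is $O(\delta)$. As $f$ and $g$ are bounded, we get
$\|f-g\|_2\lesssim\delta^{1/2}$. Now \eqref{eq:tail} and Lemma~\ref{lem:select} imply
\[
\|f-f_N\|_2\lesssim\ell^{-k/4}+\ell^{2dc}N^{-1/(d-1)},
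\]
and the choice $\ell\sim N^{4/k}$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scene}]
In the analytic case, $f$ is definable in $\R_{\rm an}$ and Theorem~\ref{thm:main} applies. In general,
fix $k\ge2$ and write $\partial B$ as a finite union of images of $[0,1]^2$ under smooth maps. Divide
$[0,1]^2$ into $\ell^2$ squares, and on each replace the map by its Taylor polynomial of degree $k-1$. The
error is at most $\delta=C\ell^{-k}$. We call the closed $\delta$-neighborhoods of the resulting images
\emph{patches}. They cover $\partial B$ and lie within distance $2\delta$ of it. We add $\ell^2$ further
patches by dividing the background $\Omega\times\{1\}$ into squares.

For each patch, let $G(x)$ be the least $z$ such that $(x,z)$ lies in the patch, and let
$v(x)=\tilde I(x,G(x))$, where $\tilde I$ is the Taylor polynomial of $I$ of degree $k-1$ at a point of the
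patch. If there is no such $z$, put $G(x)=2$ and $v(x)=0$. These $O(\ell^2)$ pairs lie in one semialgebraic
family. Let $g$ be their selection and $\tilde\zeta$ the minimum of the functions $G$. On $\Omega$ we have
$\tilde\zeta\le\zeta$ and $|f-g|\lesssim\delta+\zeta-\tilde\zeta$.

Let $E=B+\{0\}\times[0,1]$, and let $E'$ be its open $3\delta$-neighborhood. For small $\delta$, the region
between the graphs of $\tilde\zeta$ and $\zeta$ lies in $E'\setminus E$. Since $\partial B$ is smooth, $E$
is a union of balls of a fixed radius $r$, and $E'$ is the union of the concentric open balls of radius
$r+3\delta$. Given finitely many of the centers, contract each Voronoi cell towards its center by the
factor $r/(r+3\delta)$. This maps the union of the corresponding larger balls into $E$, injectively up to
a null set. By exhaustion, $|E'|\le(1+3\delta/r)^3|E|$. It follows that
$\int_\Omega(\zeta-\tilde\zeta)\lesssim\delta$, and so $\|f-g\|_2\lesssim\ell^{-k/2}$. By \eqref{eq:tail} and
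Lemma~\ref{lem:select},
\[
\|f-f_N\|_2\lesssim\ell^{-k/2}+\ell^{2c}N^{-1}.
\]
It remains to take $\ell\sim N^{2/k}$ with $k\ge4c/\varepsilon$.
\end{proof}

\section{Proofs of Preliminary Lemmata}\label{sec:lemmata}

We use Theorem~\ref{thm:YG} with $r=M+2$. For a chart $\varphi$, we write $\Phi=(\Phi_1,\Phi')$ for its
first $d$ components and $w=|\det D\varphi|$. The determinant does not change sign, so
$\|w\|_{C^{M+1}}\lesssim1$.

A coordinate $i$ is called \emph{free} at $y\in[0,1]^n$ if $0<y_i<1$. We put
\[
|\nt g(y)|:=\max\{|\partial_ig(y)|: i\text{ is free at }y\},
\]
with the value $0$ at the vertices. Fix $\beta\in C_c^\infty(-1,1)$ with $\beta\ge0$ and
$\sum_{k\in\Z}\beta(\cdot-k)=1$. For $\rho^{-1}\in\N$, the functions
\begin{equation}\label{eq:partition}
\prod_{i=1}^n\beta\bigl((y_i-y_i^0)/\rho\bigr),\qquad y^0\in\rho\Z^n\cap[0,1]^n,
\end{equation}
form a partition of unity on $[0,1]^n$, subordinate to the boundedly overlapping boxes
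$R(y^0)=\{y\in[0,1]^n:|y-y^0|_\infty<\rho\}$. If $i$ is free at $y^0$, then $R(y^0)$ is a union of segments
$y_i=y_i^0+\rho t$, $|t|<1$, and the cutoff vanishes near both ends of each segment.

\subsection{Two Auxiliary Estimates}

The first estimate is a form of non-stationary phase.

\begin{lemma}\label{lem:parts}
Let $P:(-1,1)\to\R$ and $Q:(-1,1)\to\R^{d-1}$ be $C^{M+1}$. Assume that $|P'|\gtrsim L>0$, and that
$|P^{(k)}|\lesssim L$ and $|Q^{(k)}|\lesssim1$ for $1\le k\le M+1$. Then, for $\theta\in\cT$ and
$u\in C_c^M(-1,1)$,
\[
\Bigl|\int_{-1}^1(\partial_1^M\theta)(P(t),Q(t))\,u(t)\,dt\Bigr|\lesssim L^{-M}\|u\|_{C^M}.
\]
\end{lemma}

\begin{proof}
Let $\nabla'$ be the gradient in the last $d-1$ variables. For $\vartheta\in C^1(\R^d)$, the chain rule and
integration by parts give
\[
\int(\partial_1\vartheta)(P,Q)\,u
=-\int\vartheta(P,Q)\Bigl(\frac u{P'}\Bigr)'-\int(\nabla'\vartheta)(P,Q)\cdot\frac{uQ'}{P'}.
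\]
This removes one derivative $\partial_1$ and does not increase the total order of differentiation. For
$1\le k\le M$, the $C^{k-1}$ norms of $(u/P')'$ and $uQ'/P'$ are $O(L^{-1}\|u\|_{C^k})$. The claim follows
after $M$ steps.
\end{proof}

Part (i) of the second estimate is a case of Yomdin's quantitative Sard theorem \cite{YC04}. Part (ii) is
its symplectic counterpart. It says that almost critical pairs of a direction and a position occupy no
more room than a manifold of half the dimension.

\begin{lemma}\label{lem:sard}
Let $\Phi=(\Phi_1,\Phi'):[0,1]^n\to\R^d$ run through a definable family of $C^2$ maps with bounded $C^1$
norms. Then the following hold uniformly for $0<\eta\le1$.
\begin{itemize}
\item[(i)] The set $\{\Phi_1(y):|\nt\Phi_1(y)|\le\eta\}+[-\eta,\eta]$ has measure $O(\eta)$.
\item[(ii)] The set
\[
\Sigma_\eta=\bigl\{(s,\Phi'(y)):s\in[-C_0,C_0]^{d-1},\ |\nt(\Phi_1+s\cdot\Phi')(y)|\le\eta\bigr\}
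\]
satisfies $|\Sigma_\eta+[-2\eta,2\eta]^{2d-2}|\lesssim\eta^{d-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We treat each open face of the cube separately. Vertices are trivial, so we may assume that $y$ runs
through an open cube and that $\nt$ is the full gradient.

(i) By (O2), there is a definable subset of $\{|\nabla\Phi_1|_\infty\le\eta\}$, of dimension at most one,
which has the same image under $\Phi_1$. Its length is bounded by (O3), so this image has measure $O(\eta)$.
By (O1) the image has boundedly many components, and (i) follows.

(ii) Put $e=d-1$. For $J\subset\{1,\dots,2e\}$, let $\pi_J$ be the projection onto the coordinates in $J$. By
(O1), thickening a set from a definable family by $2\eta$ in one coordinate direction increases its measure
by at most $C\eta$ times the measure of its projection along this direction. Iterating this observation, as
in \cite{Dav51}, we obtain
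\[
|\Sigma_\eta+[-2\eta,2\eta]^{2e}|\lesssim\sum_J\eta^{2e-\#J}\,|\pi_J\Sigma_\eta| .
\]
The terms with $\#J\le e$ are $O(\eta^e)$, because $\Sigma_\eta$ is bounded. It remains to show that
\begin{equation}\label{eq:proj}
|\pi_J\Sigma_\eta|\lesssim\eta^{\ell-e}\qquad\text{if }\ell:=\#J>e .
\end{equation}

Let $Z$ be the bounded set of all $(y,s,v)$ with $|s|_\infty\le C_0$, $|v|_\infty\le1$, and
\begin{equation}\label{eq:crit}
\nabla_y(\Phi_1+s\cdot\Phi')(y)=\eta v ,
\end{equation}
and let $\Pi(y,s,v)=(s,\Phi'(y))$. By (O2), there is a definable set $Z_J\subset Z$ which $\pi_J\Pi$ maps
bijectively onto $\pi_J\Sigma_\eta$. Then $\dim Z_J\le\ell$. Since $\eta$ is just one more parameter of the
family, (O3) gives $\mathcal H^\ell(Z_J)\lesssim1$. Decompose $Z_J$ into $C^1$ manifolds, and at a point of an
$\ell$-dimensional one let $\sigma_1\ge\dots\ge\sigma_\ell$ be the singular values of $D\Pi$ on the tangent
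space. By the area formula, \eqref{eq:proj} follows once we show that
$\sigma_1\cdots\sigma_\ell\lesssim\eta^{\ell-e}$.

Differentiating \eqref{eq:crit} along a tangent vector $u=(\dot y,\dot s,\dot v)$ gives
\[
\mathsf H\dot y+(D\Phi')^T\dot s=\eta\dot v,
\]
where $\mathsf H$ is the Hessian of $\Phi_1+s\cdot\Phi'$. Let $u_*$ be a second tangent vector. We multiply
this identity by $\dot y_*$, exchange the roles of $u$ and $u_*$, and subtract. The symmetric matrix
$\mathsf H$ drops out, which leaves
\[
\dot s\cdot D\Phi'\dot y_*-\dot s_*\cdot D\Phi'\dot y=\eta\,(\dot v\cdot\dot y_*-\dot v_*\cdot\dot y).
\]
With $\mathsf J$ the standard symplectic matrix on $\R^{2e}$, we conclude that
\begin{equation}\label{eq:symp}
|\mathsf J\,D\Pi u\cdot D\Pi u_*|\le2\eta\,|u|\,|u_*| .
\end{equation}

We may assume $\sigma_\ell>0$. Let $E_i\subset\R^{2e}$ be spanned by the first $i$ left singular vectors. If
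$i,i'\le\ell$ and $i+i'=2e+1$, then $\mathsf JE_i\cap E_{i'}\neq\{0\}$ for dimensional reasons. Hence there is
a unit vector $q\in E_i$ with $\mathsf Jq\in E_{i'}$. The vectors $q$ and $\mathsf Jq$ have tangent preimages
of lengths at most $1/\sigma_i$ and $1/\sigma_{i'}$. Thus \eqref{eq:symp} gives
$\sigma_i\sigma_{i'}\le2\eta$. The choices $i'=e+1,\dots,\ell$ produce $\ell-e$ disjoint pairs of indices, and
the remaining singular values are bounded. This proves \eqref{eq:proj}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:along}}\label{sub:along}

As $A\lesssim1$, we may assume that $K$ exceeds a large constant. Only $O(h^{-2(d-1)})$ pairs $(s,m')$ carry a
nonzero amplitude, so we may also assume that $\eta:=Kh\le1$.

Apply Theorem~\ref{thm:YG} to the set $D$ in \eqref{eq:fibre}, and put $g_s=\Phi_1+s\cdot\Phi'$. The integral in
the definition of $A(s,m)$ is the sum, over boundedly many charts, of
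\begin{equation}\label{eq:chart}
\int_{[0,1]^n}(\partial_1^M\theta)\bigl(h^{-2}g_s(y)-m_1,\ h^{-1}\Phi'(y)-m'\bigr)\,w(y)\,dy .
\end{equation}
The same change of variables shows that
\begin{equation}\label{eq:mass}
\int_{\Phi^{-1}(E)}w\le\int_Ef\lesssim|E|\qquad\text{for all Borel sets }E\subset\R^d .
\end{equation}

Call $(s,m')$ \emph{exceptional} if, for some chart, there is a point $y$ with $|\nt g_s(y)|\le\eta$ and
$|\Phi'(y)-hm'|_\infty\le\eta$. The corresponding points $(s,hm')$ are $h/C_0$-separated and lie in
$\Sigma_\eta+[-\eta,\eta]^{2d-2}$. By Lemma~\ref{lem:sard}(ii), their number is
\[
O(\eta^{d-1}h^{-2(d-1)})=O(K^{d-1}h^{-(d-1)}).
\]

Now let $(s,m')$ not be exceptional. We split \eqref{eq:chart} by \eqref{eq:partition} with
$\rho=1/\lceil1/h\rceil$, and consider a box $R=R(y^0)$ on which the integrand does not vanish identically.
Then $|\Phi'(y^0)-hm'|_\infty\le Ch\le\eta$. Hence there is a coordinate $i$, free at $y^0$, with
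\[
L:=h^{-1}|\partial_ig_s(y^0)|>K .
\]
The second derivatives of $g_s$ are bounded and $K$ is large, so $Lh/2\le|\partial_ig_s|\le2Lh$ on $R$.
Consequently, on each segment $y_i=y_i^0+\rho t$ in $R$, the functions $P=h^{-2}g_s-m_1$ and
$Q=h^{-1}\Phi'-m'$ satisfy the hypotheses of Lemma~\ref{lem:parts}.

As a function of $t$, the weight $w\ge0$ differs from its Taylor polynomial of degree $M$ by $O(h^{M+1})$ in
$C^M(-1,1)$. All norms on the polynomials of degree $M$ are equivalent, and therefore
\[
\|w\|_{C^M(-1,1)}\lesssim\int_{-1}^1w\,dt+h^{M+1}.
\]
A segment contributes only if it contains a point with $|P|\le1$ and $|Q|_\infty\le1$. In this case $\Phi$ maps
the whole segment into
\[
E_L:=T_{h,s}^{-1}\bigl(m+[-CL,CL]\times[-C,C]^{d-1}\bigr),\qquad|E_L|\lesssim Lh^{d+1}.
\]
Applying Lemma~\ref{lem:parts} on these segments and integrating over the remaining variables, we see that the
contribution of $R$ to \eqref{eq:chart} is at most a constant times
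\[
L^{-M}\Bigl(\int_{R\cap\Phi^{-1}(E_L)}w+h^{M+1}|R|\Bigr).
\]
By \eqref{eq:mass}, the bounded overlap, and $M\ge d$, all boxes with $2^\nu K<L\le2^{\nu+1}K$ together
contribute $O((2^\nu K)^{1-M}h^{d+1})$. Summation over $\nu\ge0$ yields $A(s,m)\lesssim K^{1-M}$. \qed

\subsection{Proof of Lemma \ref{lem:across}}\label{sub:across}

Again we may assume that $K$ is large. We look at $f$ through a sliding window of length $2K$. For $c\in\R$, let
\[
D_c=\bigl\{(u,v,z)\in[-1,1]\times[-1,1]^{d-1}\times\R^{n-d}:
\bigl(T_{h,s}^{-1}(c+Ku,\,m'+v),\,z\bigr)\in D\bigr\}.
\]
These sets are uniformly bounded, and they form one definable family when $h,s,m',K,c$ are added to the real
parameters. We apply Theorem~\ref{thm:YG} to this family. If $u_0:=(m_1-c)/K$ satisfies $|u_0|\le\frac12$, then
$h^{-(d+1)}\int f(x)(\partial_1^M\theta)(T_{h,s}x-m)\,dx$ is the sum, over the charts of $D_c$, of
\begin{equation}\label{eq:window}
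K\int_{[0,1]^n}(\partial_1^M\theta)\bigl(K(\Phi_1(y)-u_0),\ \Phi'(y)\bigr)\,w(y)\,dy .
\end{equation}

Call $u\in\R$ \emph{critical for $c$} if, for some chart of $D_c$, there is a point $y$ with
$|\nt\Phi_1(y)|\le\eta$ and $|\Phi_1(y)-u|\le\eta$. By Lemma~\ref{lem:sard}(i), we can fix a constant $\eta>0$,
independent of all parameters, such that the set of critical $u$ always has measure less than one.

Suppose that $u_0$ is not critical for $c$. Split \eqref{eq:window} by \eqref{eq:partition}, where now $\rho$ is
a small constant depending on $\eta$. If the integrand does not vanish identically on $R(y^0)$, then
$|\Phi_1(y^0)-u_0|\le C\rho+1/K\le\eta$. Hence $|\partial_i\Phi_1(y^0)|>\eta$ for some free coordinate $i$, and
$|\partial_i\Phi_1|\ge\eta/2$ on $R(y^0)$. Lemma~\ref{lem:parts} therefore applies with $L=K$ on each segment in
direction $i$. There are boundedly many boxes, so $A(s,m)\lesssim K^{1-M}$.

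This estimate is thus valid for every integer $m_1$ outside the set
\[
E=\bigl\{t\in\R:\ (t-c)/K\text{ is critical for }c\text{ whenever }|t-c|\le K/2\bigr\}.
\]
The charts depend definably on all parameters, so the sets $E$ form a definable family. By (O1), $E$ has
boundedly many components. Moreover, $E$ contains no interval $[c-K/2,c+K/2]$, since otherwise all of
$[-\frac12,\frac12]$ would be critical for $c$. Hence $E$ contains $O(K)$ integers. \qed

\subsection{Proof of Lemma \ref{lem:select}}\label{sub:select}

We use the following known decomposition \cite{CEGS91,Bas10}, whose short proof we recall. For each definable
family of subsets of $[0,1]^d$ there is a second definable family with this property: given members
$A_1,\dots,A_L$ of the first, the cube can be partitioned into $O(L^{2^d-1})$ members of the second, on each of
which all $\chi_{A_i}$ are constant.

This is trivial for $d=0$. For the inductive step, list the points $0$, $1$, and the boundary points of the
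fiber of $A_i$ over $x'\in[0,1]^{d-1}$ as $b_{i,0}(x')\le\dots\le b_{i,\nu}(x')$, repeating the last one if
necessary. By (O1), $\nu$ can be taken to be a constant. Apply the inductive hypothesis to the $O(L^2)$ sets of
points $x'$ described by one of the following conditions: $b_{i,k}<b_{i',k'}$; the point $b_{i,k}$ lies in the
fiber of $A_i$; the point $(b_{i,k}+b_{i,k+1})/2$ lies in the fiber of $A_i$. Over each of the resulting
$O(L^{2^d-2})$ sets, the order of the functions $b_{i,k}$ is constant. Their $O(L)$ distinct graphs and the bands
between consecutive graphs form the required partition.

We apply this on $\Omega$ to the $L^2$ sets $\{G_i<G_{i'}\}$. On each piece of the partition, the index $i(x)$ is
constant. Hence $g$ is a sum of $J\lesssim L^{2^{d+1}}$ members of one tame family. If a coefficient of $g$
exceeds $\tau$, then the corresponding coefficient of some summand exceeds $\tau/J$. Theorem~\ref{thm:main} thus
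gives
\[
\#\{\lambda:|\ip g{\psi_\lambda}|>\tau\}\lesssim J^{1+p_d}\tau^{-p_d}.
\]
It follows that $e_N(g)\lesssim J^{1+1/p_d}N^{-1/(d-1)}$, as claimed. \qed

\end{document}
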